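\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Darboux Theorem and Symplectic Reduction\\ for Fr\'echet Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a weak symplectic form to have a Darboux chart, for manifolds modeled on the Fr\'echet space of smooth sections of a vector bundle over a closed manifold. The condition is a single interpolation inequality, and it shows that the only obstruction to the Darboux theorem is linear. No tame estimates are assumed, and Moser's vector field need not exist. The chart is obtained as a limit of charts on nested finite-dimensional symplectic submanifolds. Under a coercivity condition, the construction is equivariant for compact groups. As a consequence, singular symplectic quotients in infinite dimensions satisfying this condition are locally isomorphic to linear symplectic quotients and are stratified, as in the theorem of Sjamaar and Lerman. We apply the results to weak K\"ahler manifolds and to elliptic Hamiltonian actions.
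\end{abstract}

\tableofcontents

\section{Introduction}

The local theory of Hamiltonian group actions is built on the Darboux theorem. Its equivariant form leads to the normal form of Marle \cite{Marle} and Guillemin and Sternberg \cite{GS}. From this normal form, Sjamaar and Lerman \cite{SL} deduced that a singular Marsden--Weinstein quotient \cite{MW} is locally the quotient of a quadratic cone by a compact group, and that it is stratified by symplectic manifolds.

The phase spaces of field theory are Fr\'echet manifolds of smooth sections, and their symplectic forms are only weakly non-degenerate. Arms, Marsden and Moncrief \cite{AMM} found quadratic singularities in the constraint sets of the Yang--Mills and Einstein equations. Diez and Rudolph \cite{DR} developed a general theory of symplectic reduction for such manifolds. Since no Darboux theorem was at their disposal, they normalized the momentum map alone. They obtained a quadratic model when the symplectic normal space is finite-dimensional or the action is linear. Their stratification theorem assumes such a model, together with an approximation property.

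In infinite dimensions, the Darboux theorem is known in the following cases. Weinstein \cite{Weinstein} proved it for strong symplectic forms on Banach manifolds. Marsden \cite{Marsden} showed that it fails for weak forms, and Bambusi \cite{Bambusi} gave a criterion for weak forms on reflexive Banach manifolds. For Fr\'echet manifolds there are results of Kumar \cite{Kumar}, Eftekharinasab \cite{Eft} and Pelletier \cite{Pelletier}. They use Moser's method \cite{Moser}, under hypotheses which force Moser's vector field to exist and to have a flow. Pelletier points out that these hypotheses seem to allow only elementary examples. Indeed, a general theorem has to cope with three difficulties:
\begin{enumerate}
\item Weak non-degeneracy is not enough, so a quantitative substitute has to be identified.
\item The linear equation that defines Moser's vector field may have no solution.
\item A smooth vector field on a Fr\'echet space need not have a flow.
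\end{enumerate}

In this paper, we settle the question for manifolds modeled on the space $s$ of rapidly decreasing sequences. Up to isomorphism, this is the model space of all manifolds of smooth sections over a closed manifold. We show in Theorem~\ref{thm:darboux} that a closed $2$-form $\omega$ equals $\sum dq_n\wedge dp_n$ in some smooth chart at $m$ \emph{if and only if} for every continuous norm $\nu$ there is a continuous norm $\nu'$ such that
\[
\nu(u)^2\le \nu'(u)\,\sup_{\nu(w)\le1}\omega_x(u,w)
\]
for all $u$ and all $x$ near $m$. Equivalently, a Darboux chart exists as soon as the tangent bundle is locally standard as a symplectic vector bundle. The criterion holds whenever the operator representing $\omega_x$ on smooth sections has a continuous family of inverses, whatever the loss of derivatives. It also holds for every weak almost K\"ahler structure whose metric is bounded below by a Sobolev norm.

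For the equivariant version, Theorem~\ref{thm:equivariant}, we assume the coercivity estimate $\omega_x(u,Iu)\ge\varepsilon\|u\|_{-r}^2$ with a constant operator $I$. Applied to the symplectic normal space, this gives the local model and the stratification of Sjamaar and Lerman for infinite-dimensional quotients, with no approximation property (Theorem~\ref{thm:reduction}). An additional hypothesis of this kind is unavoidable. In Example~\ref{ex:counter}, Darboux charts exist, but equivariant ones do not, and the quotient violates the frontier condition.

The paper is organized as follows. We begin with an example in which Moser's method breaks down, and we outline our substitute for it. Section~\ref{sec:forms} introduces the two non-degeneracy conditions. Section~\ref{sec:moderate} sets up a calculus for sequences of finite-dimensional maps with polynomial bounds. The Darboux theorems are proved in Section~\ref{sec:darboux}, and the reduction theorem in Section~\ref{sec:reduction}. In the last section, we verify the hypotheses for several classes of examples, including elliptic Hamiltonian actions.

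\section{Moser's method in infinite dimensions}

Given a closed $2$-form $\omega$ near the origin of a vector space, Moser's method writes $\omega-\omega_0=d\beta$ with the radial primitive $\beta$. It then solves
\begin{equation}\label{eq:moser}
\xi_t\contr\bigl(\omega_0+t(\omega-\omega_0)\bigr)=-\beta
\end{equation}
and integrates the vector field $\xi_t$. On a space of smooth sections, already the algebraic step can fail.

\begin{example}\label{ex:points}
Let $F$ be a Euclidean vector bundle over a closed Riemannian manifold $\Sigma$, with an orthogonal complex structure $I$. Let $\ev$ be the evaluation of sections at finitely many points, and let $\eta$ be any closed $2$-form on the finite-dimensional target of $\ev$. On $\Gamma(F)$ consider
\[
\omega_x(u,w)=\int_\Sigma\ip{Iu}{w}+(\ev^*\eta)_x(u,w).
\]
Here $\beta_x$ is a combination of Dirac distributions. The smooth part of \eqref{eq:moser} reads $I\xi_t=0$, so there is no solution at points where $\beta_x\neq0$. Nevertheless $\omega$ has Darboux charts, see Corollary~\ref{cor:examples}.
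\end{example}

We use Moser's method only in finite dimensions. We exhaust the manifold by finite-dimensional symplectic submanifolds, the $j$-th of which involves frequencies up to a power of a number $N_j$. By a quantitative form of Weinstein's neighborhood theorem \cite{Weinstein}, each of them is locally the product of the preceding one with a symplectic vector space. All derivatives of these product decompositions are bounded by powers of $N_j$.

As in the Nash--Moser scheme \cite{MoserIFT,Hamilton}, the $N_j$ grow doubly exponentially, so the accumulated bounds are still powers of $N_j$. On the other hand, the high-frequency part of a smooth section decays faster than every power of $N_j$. This makes the finite-dimensional charts and their inverses converge.

The main difficulty in starting this process is that $\omega$ may be degenerate on the spaces of sections of bounded frequency. We enlarge these spaces to symplectic submanifolds by a probabilistic construction.

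\section{Dominating and tamed forms}\label{sec:forms}

Smoothness of maps between Fr\'echet spaces is understood as in \cite{Hamilton,DR}: all iterated directional derivatives exist and are jointly continuous. We often use the following consequence of joint continuity. If $T_x(u_1,\dots,u_n)$ is continuous in all variables and multilinear in the $u_i$, then for every continuous norm $\nu'$ on the target there is a continuous norm $\nu$ with
\begin{equation}\label{eq:equi}
\nu'\bigl(T_x(u_1,\dots,u_n)\bigr)\le\nu(u_1)\cdots\nu(u_n)
\end{equation}
for all $x$ in a neighborhood of a given compact set.

\begin{defn}
Let $\Lambda\ge1$ be a self-adjoint operator with compact resolvent on a real Hilbert space with scalar product $\ip\cdot\cdot$ and norm $|\cdot|$. The Fr\'echet space $X=\bigcap_k\operatorname{dom}\Lambda^k$ with the norms $\|u\|_k=|\Lambda^ku|$, $k\in\R$, is called a \emph{graded space}. It is a \emph{graded $K$-space} if a compact Lie group $K$ acts on $X$ smoothly by orthogonal linear maps commuting with $\Lambda$.
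\end{defn}

Bounded subsets of $X$ are relatively compact. Let $P(N)$ be the spectral projection of $\Lambda$ for the interval $[1,N]$, and let $Y(N)$ be its finite-dimensional range. For $l\le k$,
\begin{equation}\label{eq:smoothing}
\|P(N)u\|_k\le N^{k-l}\|u\|_l,\qquad \|u-P(N)u\|_l\le N^{l-k}\|u\|_k .
\end{equation}

The space $s$ is the graded space defined by $\Lambda e_n=ne_n$ on $\ell^2$. Its complexification $s_\C\cong s$ carries the standard form
\[
\omega_{\std}(u,w)=\ip{iu}{w},\qquad\text{that is,}\qquad \omega_{\std}=\sum_n dq_n\wedge dp_n .
\]
For a Euclidean vector bundle $F$ over a closed manifold of positive dimension, $\Gamma(F)$ is graded by $(1+\nabla^*\nabla)^{1/2}$, and the $\|\cdot\|_k$ are the Sobolev norms. By Weyl's law, $\Gamma(F)\cong s$.

\begin{defn}
A $2$-form $\omega$ on an open subset of a graded space $X$ is \emph{dominating} at $m$ if for every continuous norm $\nu$ there are a continuous norm $\nu'$ and a neighborhood of $m$ such that
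\begin{equation}\label{eq:dominating}
\nu(u)^2\le\nu'(u)\,\sup_{\nu(w)\le1}\omega_x(u,w)
\end{equation}
for all $x$ in this neighborhood and all $u\ne0$.
\end{defn}

The name refers to Vogt's dominating norms, see \cite[Section~29]{MV}. If \eqref{eq:dominating} holds for $\nu$, then it holds for all smaller norms. So it suffices to test the norms $\|\cdot\|_k$ for large $k$. The next lemma shows in particular that the notion does not depend on the chart.

\begin{lemma}\label{lem:invariance}
Let $\omega$ and $\omega'$ be $2$-forms on open subsets of graded spaces $X$ and $X'$. Assume that $\omega_x=A_x^*\omega'_{\varphi(x)}$, where $\varphi$ is continuous and the $A_x\colon X\to X'$ are linear bijections such that $A_xu$ and $A_x^{-1}v$ are jointly continuous. If $\omega'$ is dominating at $\varphi(m)$, then $\omega$ is dominating at $m$.
\end{lemma}

\begin{proof}
Given $\nu$, use \eqref{eq:equi} to find $\nu_1$ with $\nu(u)\le\nu_1(A_xu)$ for $x$ near $m$. Let $\nu_1'$ correspond to $\nu_1$ by \eqref{eq:dominating} for $\omega'$, and choose $\nu'$ with $\nu_1'(A_xu)\le\nu'(u)$. Then
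\[
\nu(u)^2\le\nu_1(A_xu)^2\le\nu'(u)\sup_{\nu_1(A_xw)\le1}\omega_x(u,w)\le\nu'(u)\sup_{\nu(w)\le1}\omega_x(u,w).\qedhere
\]
\end{proof}

In examples, the following criterion is convenient.

\begin{lemma}\label{lem:criterion}
Assume that for every large $k$ there are $r,k'\ge0$, an integer $C\geq 1$ and a neighborhood of $m$ with the following property. For every $x$ in this neighborhood and every $u$ with $\|u\|_{-r}=1$, there is $w\in X$ with $\omega_x(u,w)\ge1$ and $\|w\|_k\le C\|u\|_{k'}^C$. Then $\omega$ is dominating at $m$.
\end{lemma}

\begin{proof}
The function $t\mapsto\log\|u\|_{t-r}$ is convex and vanishes at $0$, so it is superadditive for $t\ge0$. Hence $\|u\|_k^2\|u\|_{k'}^C\le\|u\|_{k''}$, where $k''+r=2(k+r)+C(k'+r)$. This gives
\[
\|u\|_k^2\le C\|u\|_{k''}\,\omega_x(u,w)/\|w\|_k,
\]
and \eqref{eq:dominating} follows by homogeneity.
\end{proof}

\begin{defn}
A $2$-form $\omega$ near the origin of a graded space is \emph{tamed} if there are an orthogonal operator $I$ commuting with $\Lambda$ and numbers $\varepsilon>0$, $r\ge0$ such that
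\begin{equation}\label{eq:tamed}
\omega_x(u,Iu)\ge\varepsilon\|u\|_{-r}^2
\end{equation}
for all $u$ and all $x$ near $0$.
\end{defn}

This notion is modeled on taming by a complex structure and is unrelated to tameness in the sense of Hamilton. By Lemma~\ref{lem:criterion}, tamed forms are dominating. In particular, $\omega_{\std}$ is dominating.

\section{Moderate sequences of maps}\label{sec:moderate}

Fix integers $\ell\ge2$ and $N_0\ge2$, and set $N_{j+1}=N_j^\ell$. Then
\begin{equation}\label{eq:N}
N_0N_1\cdots N_j\le N_j^2,\qquad \sum_jN_j^{-1}\le1 .
\end{equation}
For a graded space we write $Y_j=Y(N_j)$ and $P_j=P(N_j)$. The letter $c$ denotes positive numbers that do not depend on $j$ and may change from line to line.

A \emph{tower} is a sequence $E=(E_j)$ of finite-dimensional Euclidean spaces with symmetric operators $1\le\Lambda_j\le N_j^c$. We put $\|p\|_k=|\Lambda_j^kp|$ for $p\in E_j$. The basic example is $(Y_j)$. For an integer $b\ge1$, the \emph{ball} $U(b)$ is the sequence of compact convex sets
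\[
U_j(b)=\{p\in E_j:\|p\|_b\le1/b\}.
\]
A \emph{bounded family} is a sequence of subsets $C_j\subseteq E_j$ with $\sup_j\sup_{p\in C_j}\|p\|_k<\infty$ for every $k$.

\begin{defn}
Let $f=(f_j)$ be a sequence of smooth maps, where $f_j$ is defined near $U_j(b)$ for a fixed $b$. The values lie in Euclidean spaces, or in spaces of multilinear maps with the operator norm.
\begin{enumerate}
\item We call $f$ \emph{moderate} if for every bounded family $(C_j)$ in $U(b)$ and every $n\ge0$ there is $c$ such that $|D^nf_j|\le N_j^c$ on $C_j$ for all $j$.
\item We call $f$ \emph{admissible} if it is moderate, takes values in a tower, and for every $k$ there are $k'$ and $C$ such that $\|f_j(p)\|_k\le C\|p\|_{k'}$ on $U_j(b)$ for all $j$.
\end{enumerate}
\end{defn}

The first term is borrowed from Colombeau's theory \cite{Colombeau}. We pass to smaller balls freely, that is, we increase $b$ finitely many times. A parameter $t\in[0,1]$ is allowed throughout, with bounds uniform in $t$. An admissible sequence maps bounded families to bounded families, and it maps a sufficiently small ball into any given ball.

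If $\omega$ is a smooth differential form near $0\in X$, then its restrictions to the spaces $Y_j$ form a moderate sequence. Indeed, the union of a bounded family is relatively compact in $X$, so \eqref{eq:equi} and \eqref{eq:smoothing} apply to each derivative of $\omega$. This is the reason why we need no tame estimates. The following lemma provides uniform bounds for any finite number of derivatives.

\begin{lemma}\label{lem:uniform}
If $f$ is moderate, then for every $n$ there are $b'$ and $c$ such that $|D^nf_j|\le N_j^c$ on $U_j(b')$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise, for every $a\ge b$ there are an index $j_a$ and a point $p_a\in U_{j_a}(a)$ with $|D^nf_{j_a}(p_a)|>N_{j_a}^a$. Since $U_j(b)$ is compact, each index occurs only finitely often. We have $\|p_a\|_k\le1$ for $a\ge k$. So the points $p_a$ form a bounded family, which contradicts moderateness.
\end{proof}

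Moderateness is preserved by sums, products, differentiation, integration over $t$, and precomposition with admissible sequences. If $A$ is a moderate sequence of matrices with $|A_j^{-1}|\le N_j^c$ on a ball, then $A^{-1}$ is moderate.

We also need functions of matrices. Let $A$ be a moderate sequence of Hermitian matrices whose spectra avoid the intervals $(0,N_j^{-c})$ on a ball. For $\alpha\in\R$, let $A_+^\alpha$ be obtained by applying the function equal to $\lambda^\alpha$ for $\lambda>0$ and to $0$ otherwise. Then
\begin{equation}\label{eq:calculus}
A_+^\alpha\text{ is moderate.}
\end{equation}
To see this, shrink the ball so that $|A_j|\le N_j^c$, and differentiate the Cauchy integral of $\lambda^\alpha(\lambda-A_j)^{-1}$ over the contour at distance $N_j^{-c}/2$ from $[N_j^{-c},N_j^c]$.

A \emph{core} of a tower $E$ is a sequence of $\Lambda_j$-invariant subspaces such that $\Lambda_j\ge N_j^{1/\ell}$ on their orthogonal complements. We write points as $(y,w)$, with $y$ in the core and $w$ orthogonal to it. Then
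\begin{equation}\label{eq:thin}
|w|\le N_j^{-k/\ell}\,\|(y,w)\|_k\qquad(k\ge0).
\end{equation}
Thus a small ball is a thin neighborhood of a ball in the core. For maps fixing the core there is an inverse function theorem.

\begin{lemma}\label{lem:inverse}
Let $E$ and $E'$ be towers with a common core, on which their operators $\Lambda_j$ agree. Let $f\colon E\to E'$ be moderate with $f_j(y,0)=(y,0)$. Then $f$ is admissible. If, moreover, $Df_j(y,0)$ is invertible with $|Df_j(y,0)^{-1}|\le N_j^c$ on a ball, then there is an admissible $g\colon E'\to E$ such that $g_j\circ f_j=\id$ and $f_j\circ g_j=\id$ on balls.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uniform}, the first two derivatives of $f_j$ are bounded by $N_j^c$ on a ball $U(b)$. Hence $|f_j(y,w)-(y,0)|\le N_j^c|w|$ there. By \eqref{eq:thin}, $f$ is admissible.

For $(y,0)\in U_j(2b)$, let $D_y$ be the closed Euclidean ball of radius $\rho_j=N_j^{-a}$ around $(y,0)$. If $a$ is large, then $D_y\subseteq U_j(b)$, and $|Df_j(y,0)^{-1}Df_j-1|\le1/2$ on $D_y$. By the contraction principle, $f_j$ is injective on $D_y$, its inverse has Lipschitz constant $2N_j^c$, and $f_j(D_y)$ contains the Euclidean ball of radius $\rho_jN_j^{-c}/2$ around $(y,0)$.

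On a sufficiently small ball of $E'$ we have $|w'|<\rho_jN_j^{-c}/4$. Define $g_j(y,w')$ to be the preimage of $(y,w')$ in $D_y$. Then
\[
|g_j(y,w')-(y,0)|\le2N_j^c|w'|<\rho_j/2 .
\]
By uniqueness, $g_j$ coincides near each point with a local inverse of $f_j$, so it is smooth. By \eqref{eq:thin}, it satisfies the norm estimates required for admissibility. Its derivatives are polynomials in $(Df_j)^{-1}\circ g_j$ and the $D^nf_j\circ g_j$, so $g$ is moderate.

Finally, let $(y,w)$ lie in a small ball and put $(y',w')=f_j(y,w)$. Then $|(y,w)-(y',0)|\le(1+N_j^c)|w|<\rho_j$. Hence $g_j(y',w')=(y,w)$.
\end{proof}

Compatible moderate sequences define smooth maps in infinite dimensions.

\begin{lemma}\label{lem:limit}
Let $X$ and $X'$ be graded spaces with spectral subspaces $Y_j$ and $Y_j'$. Let $f_j\colon Y_j\supseteq U_j(b)\to Y'_{j+1}$ be moderate, and assume that $f_j$ restricts to $f_{j-1}$ on $U_{j-1}(b)$. Then the $f_j$ are the restrictions of a smooth map $f\colon\{x\in X:\|x\|_b<1/b\}\to X'$.
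\end{lemma}

\begin{proof}
Put $t_j(x)=f_j(P_jx)-f_j(P_{j-1}x)$ and $f=f_0\circ P_0+\sum_{j\ge1}t_j$. Let $x,u_1,\dots,u_n$ range over a bounded subset of $X$, with $\|x\|_b<1/b$. The segments from $P_{j-1}x$ to $P_jx$ form a bounded family. Therefore
\[
|D^nt_j(x)(u_1,\dots,u_n)|\le N_j^c\Bigl(|(P_j-P_{j-1})x|+\sum_i|(P_j-P_{j-1})u_i|\Bigr).
\]
By \eqref{eq:smoothing}, the right-hand side decays faster than every power of $N_j$. Since $t_j$ takes values in $Y'_{j+1}$, the same decay holds in every norm of $X'$. So the series and all its derivatives converge uniformly on bounded sets. As $X$ is metrizable, $f$ is smooth. For $x\in Y_j$ the series telescopes to $f_j(x)$.
\end{proof}

\section{Normal form of the symplectic form}\label{sec:darboux}

In this section, $X$ is a graded $K$-space, and $\omega$ is a closed $K$-invariant $2$-form near $0\in X$. The group $K$ may be trivial. On a Euclidean space we identify a $2$-form with the skew matrix $\Omega$ for which its value on $(u,w)$ is $\ip{\Omega u}{w}$.

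\subsection{Symplectic hulls}

The following notion describes the exhaustion by symplectic submanifolds.

\begin{defn}\label{def:hull}
A \emph{system of symplectic hulls} for $\omega$ consists of finite-dimensional Euclidean $K$-representations $V_j$ and a moderate sequence of equivariant maps
\[
B_j\colon Y_j\supseteq U_j(b)\to\operatorname{Hom}(V_j,Y_{j+1})
\]
with the following property. Let $E_j=Y_j\oplus V_j$ and $\Lambda_j=\Lambda\oplus N_j$, and put
\[
\sigma_j\colon E_j\to Y_{j+1},\qquad \sigma_j(y,v)=y+B_j(y)v .
\]
Then the matrix $\Omega_j$ of $\eta_j=\sigma_j^*\omega$ satisfies $|\Omega_j(y,0)^{-1}|\le N_j^c$ on a ball.
\end{defn}

The sequence $\sigma$ is admissible, so $\Omega_j$ is moderate. By Lemma~\ref{lem:uniform} and \eqref{eq:thin}, the bound $|\Omega_j^{-1}|\le N_j^c$ holds on a full ball of $E$. The hulls are nested by means of the admissible maps
\[
\iota_j\colon E_{j-1}\to E_j,\qquad\iota_j(p)=(\sigma_{j-1}(p),0).
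\]
Indeed, $\sigma_j\circ\iota_j=\sigma_{j-1}$, and hence $\iota_j^*\eta_j=\eta_{j-1}$.

We first show that each hull is the product of the preceding one with a vector space.

\begin{prop}\label{prop:step}
Assume that $\omega$ has a system of symplectic hulls. Then for $j\ge1$ there are Euclidean $K$-representations $Z_j$ with invariant orthogonal complex structures $I_j$, and equivariant maps $\psi_j\colon E_{j-1}\oplus Z_j\to E_j$, such that
\begin{equation}\label{eq:step}
\psi_j(p,0)=\iota_j(p),\qquad\psi_j^*\eta_j=\eta_{j-1}\oplus\tau_j
\end{equation}
on a ball, where $\tau_j=\ip{I_j\cdot}{\cdot}$. If $Z_j$ is endowed with the operator $N_j$, then $\psi$ is admissible and has an admissible inverse.
\end{prop}

\begin{proof}
Both $(E_{j-1}\oplus Z_j)$ and $(E_j)$ have the core $(Y_{j-1})$, and $\iota_j$ fixes it. All constructions below are equivariant.

\emph{The symplectic normal bundle.} For $p\in E_{j-1}$, put $T=D\iota_j(p)$, $\Omega=\Omega_j(\iota_j(p))$ and $\Omega'=\Omega_{j-1}(p)=T^\tr\Omega T$. Then
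\[
Q=1-T\Omega'^{-1}T^\tr\Omega
\]
is moderate. It is the projection with kernel $\im T$ onto the symplectic orthogonal of $\im T$. The matrix $A=Q^\tr\Omega Q=\Omega Q$ is skew and has kernel $\im T$. For $u$ orthogonal to $\im T$ we have $|Qu|\ge|u|$, and so $|Au|\ge N_j^{-c}|u|$.

Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections of $iA$ for the positive, negative and zero eigenvalues. Let $S$ be $|A|^{-1/2}$ on $(\ker A)^\perp$ and $0$ on $\ker A$. By \eqref{eq:calculus}, these operators are moderate. The operator
\[
I(p)=SAS=-i(\Pi_+-\Pi_-)
\]
is an orthogonal complex structure on $(\ker A(p))^\perp$. Define $Z_j=(\ker A(0))^\perp$ and $I_j=I(0)|_{Z_j}$.

Following Kato \cite[II.4.2]{Kato}, we transport these data along rays by solving
\[
\partial_tO=\Bigl(\sum_\alpha\bigl(\partial_t\Pi_\alpha(tp)\bigr)\Pi_\alpha(tp)\Bigr)O,\qquad O(0,p)=1 .
\]
The coefficient matrix is real and skew, and its commutator with $\Pi_\alpha(tp)$ is $\partial_t\Pi_\alpha(tp)$. So $O(p)=O(1,p)$ is orthogonal and satisfies $O(p)^\tr I(p)O(p)=I(0)$. Differentiating the equation with respect to $p$ gives inhomogeneous equations with the same orthogonal propagator. By variation of constants and induction on the order, $O$ is moderate.

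Thus $R(p)=QSO(p)|_{Z_j}$ is moderate, with $R^\tr\Omega R=I_j$ and $T^\tr\Omega R=0$. Put
\[
\tilde\psi_j(p,z)=\iota_j(p)+R(p)z .
\]
By Lemma~\ref{lem:inverse}, $\tilde\psi$ is admissible. Its derivative $L=(T,R)$ at $(p,0)$ is a square matrix with $L^\tr\Omega L=\Omega'\oplus I_j$. Hence $L^{-1}=(\Omega'\oplus I_j)^{-1}L^\tr\Omega$ is bounded by $N_j^c$ on a ball.

\emph{The nonlinear correction.} Let $\theta_0=\eta_{j-1}\oplus\tau_j$, and let $\gamma=\tilde\psi_j^*\eta_j-\theta_0$. The closed form $\gamma$ is moderate and vanishes at all points $(p,0)$. So $|\gamma|\le N_j^c|z|$ on a ball. Since $|z|\le N_j^{-b}$ on $U_j(b)$, the forms $\theta_t=\theta_0+t\gamma$ have inverses bounded by $N_j^c$ on a smaller ball. The $1$-form
\[
\beta_{(p,z)}(\dot p,\dot z)=\int_0^1\gamma_{(p,tz)}\bigl((0,z),(\dot p,t\dot z)\bigr)\,dt
\]
is moderate, satisfies $d\beta=\gamma$, and vanishes to second order along $z=0$. Hence the vector field $\xi_t$ with $\xi_t\contr\theta_t=-\beta$ is moderate and vanishes to second order along $z=0$. By Lemma~\ref{lem:uniform} for $n=2$, there is a ball $U(b)$ on which
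\[
|D\xi_t|\le N_j^c|z|\le\tfrac1{10},\qquad|\xi_t|\le\tfrac1{10}|z| .
\]

Consider the trajectory starting at $(p,z)\in U_j(2b)$. As long as it stays within Euclidean distance $|z|$ of its initial point, its $k$-th norm is at most $2\|(p,z)\|_k$ for every $k\ge0$. So it lies in $U_j(b)$ and has speed at most $|z|/5$. Therefore it exists for $t\in[0,1]$ and never leaves this Euclidean neighborhood. In particular, trajectories starting in a bounded family form a bounded family.

The $n$-th derivative of the flow solves a linear equation with coefficient $D\xi_t$. The inhomogeneous term is a polynomial in derivatives of $\xi_t$ and lower derivatives of the flow. By Gronwall's inequality, the time-one map $\Theta_j$ is moderate, and hence admissible. It agrees with the identity to first order along $z=0$, and $\Theta_j^*\theta_1=\theta_0$ by Moser's computation.

Consequently, $\psi_j=\tilde\psi_j\circ\Theta_j$ satisfies \eqref{eq:step}, and $D\psi_j(p,0)=L$. Lemma~\ref{lem:inverse} completes the proof.
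\end{proof}

\subsection{Passage to the limit}

Put $E_{-1}=0$. The finite-dimensional equivariant Darboux theorem for $(E_0,\eta_0)$ provides $Z_0$, $I_0$ and $\psi_0$ such that \eqref{eq:step} also holds for $j=0$. Let $Z$ be the graded space associated with the Hilbert sum of the $Z_j$ and the operator equal to $N_j$ on $Z_j$. Its spectral subspaces are $Z^j=Z_0\oplus\dots\oplus Z_j$, and it carries the constant symplectic form $\tau=\bigoplus\tau_j$.

\begin{prop}\label{prop:limit}
If $\omega$ has a system of symplectic hulls, then there is a $K$-equivariant diffeomorphism $f$ from a neighborhood of $0\in Z$ onto a neighborhood of $0\in X$ with $f(0)=0$ and $f^*\omega=\tau$.
\end{prop}

\begin{proof}
Let $\chi_j$ be the inverse of $\psi_j$. For this proof, fix $b$ and $c$ such that the following holds on the balls $U_j(b)$ of the respective towers. The maps $\psi_j$, $\chi_j$ and $\sigma_j$ have first derivatives bounded by $N_j^c$, and the identities \eqref{eq:step}, $\chi_j\psi_j=\id$ and $\psi_j\chi_j=\id$ are valid.

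We will use the following observation twice. Consider compositions of maps $h_0,\dots,h_j$, in this or in the reverse order. Assume that $|Dh_i|\le N_i^c$ and $|D^nh_i|\le N_i^{c_n}$ at the relevant points, with $c_n$ independent of $i$ and $j$. Then each derivative of the composition is bounded by a power of $N_j$, with exponent independent of $j$. Indeed, argue by induction on the order $n$. Composing with $h_i$ changes a bound $a$ for the $n$-th derivative into $N_i^ca+N_j^{c'}$, where the second term accounts for the lower derivatives. By \eqref{eq:N}, the final bound is at most $(j+2)N_j^{2c+c'}$.

\emph{The chart.} For $z\in Z^j$, start with $p_{-1}=0$ and $x_{-1}=0$, and define
\[
p_i=\psi_i(p_{i-1},z_i)\in E_i,\qquad x_i=\sigma_i(p_i)\in Y_{i+1}\qquad(0\le i\le j).
\]
We have $\psi_i(p_{i-1},0)=(x_{i-1},0)$ and $\sigma_i(x_{i-1},0)=x_{i-1}$. So, as long as the arguments lie in $U(b)$,
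\[
|p_i-(x_{i-1},0)|\le N_i^c|z_i|,\qquad|x_i-x_{i-1}|\le N_i^{2c}|z_i| .
\]
Summing and using \eqref{eq:smoothing} and \eqref{eq:N}, we obtain for all $k\ge0$
\begin{equation}\label{eq:forward}
\|p_i\|_k,\ \|x_i\|_k\le\sum_{l\le i}N_l^{\ell k+2c}|z_l|\le\|z\|_{\ell k+2c+1}.
\end{equation}
Suppose that $\|z\|_{\ell b+2c+1}\le1/(2b)$. Then induction on $i$, using \eqref{eq:forward} with $k=b$, shows that the arguments do lie in $U(b)$.

Hence $f_j(z)=x_j$ is defined on a ball. It restricts to $f_{j-1}$ on $Z^{j-1}$, and $f_j^*\omega=\tau$ on $Z^j$ by \eqref{eq:step}. If $z$ ranges over a bounded family, then so do the points $(p_{i-1},z_i)$ and $p_i$, by \eqref{eq:forward}. The observation above, applied to the maps $\psi_i\times\id$, shows that $(f_j)$ is moderate. Lemma~\ref{lem:limit} yields a smooth equivariant map $f$ near $0\in Z$. Since $\bigcup_jZ^j$ is dense, $f^*\omega=\tau$.

\emph{The inverse.} For $y\in Y_j$ and $l\le j$, put $y_l=P_ly$ and define
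\[
p^l_l=(y_l,0),\qquad(p^l_{i-1},z^l_i)=\chi_i(p^l_i)\qquad(i=l,\dots,0).
\]
Since $\psi_l$ fixes the core, $\chi_l(y_{l-1},0)=(p^{l-1}_{l-1},0)$. So $p_i^l$ and $p_i^{l-1}$ arise from $(y_l,0)$ and $(y_{l-1},0)$ by the same composition of maps. As long as the arguments lie in the convex sets $U_i(b)$, \eqref{eq:N} gives
\[
|p^l_i-p^{l-1}_i|\le N_l^{2c}|y_l-y_{l-1}|\qquad(i<l).
\]
Let $k\ge0$ and $k'=\ell(k+2c+1)$. By \eqref{eq:smoothing}, $|y_h-y_{h-1}|\le N_h^{-(k+2c+1)}\|y\|_{k'}$. Summing over $h=i+1,\dots,l$, we find
\begin{equation}\label{eq:backward}
\|p^l_i\|_k\le\|y_i\|_k+N_i^k\sum_{h=i+1}^lN_h^{2c}|y_h-y_{h-1}|\le2\|y\|_{k'} .
\end{equation}
Suppose that $\|y\|_{\ell(b+2c+1)}\le1/(2b)$. Then induction on $l$, and descending induction on $i$, show that all arguments lie in $U(b)$.

Hence $g_j(y)=(z^j_0,\dots,z^j_j)\in Z^j$ is defined on a ball, and it restricts to $g_{j-1}$ on $Y_{j-1}$. By \eqref{eq:backward} and the observation above, applied to the maps $\chi_i\times\id$, the sequence $(g_j)$ is moderate. So it defines a smooth map $g$ near $0\in X$, with $g(0)=0$.

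Let $y\in Y_j$ lie in a small neighborhood of $0\in X$ that does not depend on $j$. Since $\psi_i\chi_i=\id$, the first recursion applied to $g(y)$ reproduces the points $p_i^j$. Thus $f(g(y))=\sigma_j(y,0)=y$. Similarly, for small $z\in Z^j$ we have $(f(z),0)=\psi_{j+1}(p_j,0)$, and $\chi_i\psi_i=\id$ gives $g(f(z))=g_{j+1}(f(z))=z$. By density, $f\circ g=\id$ and $g\circ f=\id$ near the origins.
\end{proof}

\subsection{Existence of hulls}

We now construct hulls for dominating forms. Each $Y_j$ will be completed by an isotropic subspace that is dual to it. To make this subspace isotropic, we need a large symplectic subbundle that is $\omega$-orthogonal to $Y_j$.

We find such a subbundle by combining Gaussian concentration with a net argument, as in Milman's proof of Dvoretzky's theorem \cite{Milman}. We use the Hanson--Wright inequality \cite[Theorem~1.1]{RV} in the following form. There is an absolute constant $\kappa>0$ such that, for a standard Gaussian vector $g$, a matrix $T$ with $|T|\le1$ and Hilbert--Schmidt norm at most $\varrho$, and $0<\delta\le1$,
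\begin{equation}\label{eq:HW}
\mathbb P\bigl(|\ip{Tg}{g}-\operatorname{tr}T|>\delta\varrho^2\bigr)\le2e^{-\kappa\delta^2\varrho^2}.
\end{equation}

\begin{prop}\label{prop:hull}
Let $X=s$, let $K$ be trivial, and let $\omega$ be dominating at $0$. Then, for suitable $\ell$ and $N_0$, the form $\omega$ has a system of symplectic hulls with $V_j=Y_j$.
\end{prop}

\begin{proof}
\emph{Step 1: A polynomial lower bound.} There are integers $r,k'\geq0$ and a constant $C$ such that, for $x$ near $0$,
\[
|\omega_x(u,w)|\le C\|u\|_r\|w\|_r,\qquad\|u\|_{r+1}^2\le C\|u\|_{k'}\sup_{\|w\|_{r+1}\le1}\omega_x(u,w).
\]
Put $d=r+k'+1$, and let $u\in Y(N)$ with $|u|=1$. There is $w$ with $\|w\|_{r+1}\le1$ and $\omega_x(u,w)\ge N^{-k'}/(2C)$. For $N'\ge N^d$,
\[
|\omega_x(u,w-P(N')w)|\le CN^r/N'\le CN^{-k'-1}.
\]
So $\omega_x(u,P(N')w)\ge N^{-d}$ once $N$ is large. Hence, for large $N$ and $N'\ge N^d$, the matrix $\Omega$ of $\omega_x$ on $Y(N')$ satisfies
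\begin{equation}\label{eq:lower}
|\Omega u|\ge N^{-d}|u|\qquad\text{for all }u\in Y(N).
\end{equation}

Take $\ell=5d$ and $N_0$ large. Write $N=N_j$ and $N'=N_{j+1}$, so that $Y_j=\R^N$ and $Y_{j+1}=\R^{N'}$. For $y$ in a ball of $Y_j$, let $\Omega=\Omega(y)$ be the matrix of $\omega_y$ on $Y_{j+1}$, and let $\Omega_Y$ be the restriction of this linear map to $Y_j$. By \eqref{eq:lower}, the operators
\[
B^0=\Omega_Y(\Omega_Y^\tr\Omega_Y)^{-1},\qquad\Pi=1-B^0\Omega_Y^\tr
\]
are moderate. We have
\begin{equation}\label{eq:dual}
\omega_y(u,B^0v)=\ip uv\qquad(u,v\in Y_j).
\end{equation}
Moreover, $\Pi$ is the orthogonal projection onto the $\omega_y$-orthogonal of $Y_j$ in $Y_{j+1}$.

\emph{Step 2: A symplectic frame in the range of $\Pi$.} The skew matrix $A=\Pi\Omega\Pi$ differs from $\Omega$ by a matrix of rank at most $2N$. By \eqref{eq:lower} applied to $Y(N^5)$, it has at least $N^5-2N$ singular values that are at least $\varepsilon=1/N'$. Put
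\[
S=(\varepsilon^2-A^2)^{-1/4},\qquad H=SAS .
\]
These operators are moderate by \eqref{eq:calculus}. The matrix $H$ is skew, $|H|\le1$, and at least $N^5-2N$ of its singular values are at least $1/\sqrt2$. So its Hilbert--Schmidt norm $\varrho=\varrho(y)$ satisfies $\varrho^2\ge N^5/4$.

For an $N'\times N$ matrix $G$ that does not depend on $y$, consider
\[
W=\varrho^{-1}(G,HG)\colon\R^{2N}\to\R^{N'},\qquad\Gamma=W^\tr HW .
\]
Let $\Gamma_0$ be the standard matrix $\Gamma_0(u,v)=(-v,u)$. We claim that, for large $j$, there is $G$ with $|G|\le N'$ and
\begin{equation}\label{eq:gram}
|\Gamma(y)-\Gamma_0|\le1/2
\end{equation}
for all $y$ in a ball that does not depend on $j$.

Let the columns $g_1,\dots,g_N$ of $G$ be independent standard Gaussian vectors. Up to sign, the entries of $\Gamma(y)$ have the form $\varrho^{-2}\ip{Tg_a}{g_{a'}}$, where $T$ is one of $H$, $H^\tr H$ and $H^3$. These three matrices have norm at most $1$ and Hilbert--Schmidt norm at most $\varrho$. Their traces are $0$, $\varrho^2$ and $0$, respectively. Hence $\Gamma(y)$ has expectation $\Gamma_0$. Apply \eqref{eq:HW} with $\delta=1/(8N)$ to each of the $4N^2$ entries, viewed as a quadratic form in $(g_1,\dots,g_N)$. For fixed $y$, this gives
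\[
\mathbb P\bigl(|\Gamma(y)-\Gamma_0|>1/4\bigr)\le8N^2e^{-\kappa N^3/256}.
\]

By Markov's inequality, $|G|\le N'$ with probability at least $1-N/N'\ge1/2$. For such $G$, Lemma~\ref{lem:uniform} shows that $\Gamma$ has Lipschitz constant at most $N^c$ on a ball $U_j(b)$, where $b$ and $c$ do not depend on $j$ or $G$. This ball is contained in the Euclidean unit ball of $\R^N$. So it has an $N^{-c}/4$-net with at most $(12N^c)^N$ points. For large $j$,
\[
(12N^c)^N\cdot8N^2e^{-\kappa N^3/256}<1/2 .
\]
Hence some $G$ with $|G|\le N'$ satisfies $|\Gamma-\Gamma_0|\le1/4$ on the net, and \eqref{eq:gram} follows. We fix such a $G$ for each large $j$. We discard the finitely many remaining indices, which amounts to increasing $N_0$.

The frame $\Pi SW$ pulls $\omega_y$ back to $\Gamma$. The matrix $D=\Gamma_0^{-1}\Gamma$ satisfies $|D-1|\le1/2$ and $D^\tr\Gamma_0=\Gamma_0D$. So $D^{-1/2}$, defined by the binomial series, is moderate and transforms $\Gamma$ into $\Gamma_0$. Write $\Pi SWD^{-1/2}=(R_1,R_2)$. Then $R_1,R_2\colon Y_j\to Y_{j+1}$ are moderate, their ranges are isotropic and $\omega_y$-orthogonal to $Y_j$, and
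\[
\omega_y(R_1u,R_2v)=\ip uv .
\]

\emph{Step 3: An isotropic dual of $Y_j$.} With the standard basis $(e_a)$ of $Y_j$, put
\[
B^1v=B^0v-\sum_a\bigl(\omega_y(B^0v,R_2e_a)R_1e_a-\omega_y(B^0v,R_1e_a)R_2e_a\bigr).
\]
Then $B^1$ still satisfies \eqref{eq:dual}, and its range is $\omega_y$-orthogonal to the ranges of $R_1$ and $R_2$. Define a skew matrix $L$ by $\omega_y(B^1v,B^1v')=\ip{Lv}{v'}$, and set
\[
B_j=B^1+R_1+\tfrac12R_2L .
\]
This sequence is moderate and satisfies \eqref{eq:dual}. Furthermore,
\[
\omega_y(B_jv,B_jv')=\ip{Lv}{v'}+\tfrac12\ip{v}{Lv'}-\tfrac12\ip{v'}{Lv}=0 .
\]
The derivative of $\sigma_j$ at $(y,0)$ is $(u,v)\mapsto u+B_jv$. If $\Omega''$ denotes the matrix of $\omega_y$ on $Y_j$, we obtain
\[
\Omega_j(y,0)=\begin{pmatrix}\Omega''&-1\\1&0\end{pmatrix},\qquad\Omega_j(y,0)^{-1}=\begin{pmatrix}0&1\\-1&\Omega''\end{pmatrix}.
\]
The inverse is bounded by $N_j^c$ on a ball, as required.
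\end{proof}

\subsection{The Darboux theorems}

Combining the preceding results, we arrive at the main theorem.

\begin{thm}[Darboux Theorem]\label{thm:darboux}
Let $M$ be a manifold modeled on $s$, let $\omega$ be a smooth closed $2$-form on $M$, and let $m\in M$. The following are equivalent:
\begin{enumerate}
\item There is a smooth chart at $m$ with values in $s_\C$ in which $\omega=\sum_ndq_n\wedge dp_n$.
\item There is a continuous linear trivialization of $TM$ near $m$ that identifies each $\omega_x$ with $\omega_{\std}$.
\item The form $\omega$ is dominating at $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:invariance}. If (3) holds, then Propositions~\ref{prop:hull} and~\ref{prop:limit} give a chart with values in $(Z,\tau)$. Here $\dim Z^j=\dim E_j=2N_j$. Choose unitary bases of the spaces $(Z_j,I_j)$ and number their elements consecutively. For $j\ge1$, the $n$-th vector lies in $Z_j$ exactly when $N_{j-1}<n\le N_j$, and then $n\le N_j\le n^\ell$. Hence these bases define a linear isomorphism $(Z,\tau)\cong(s_\C,\omega_{\std})$.
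\end{proof}

For tamed forms, the spaces $Y_j$ are themselves symplectic, and no choices are needed.

\begin{thm}[Equivariant Darboux Theorem]\label{thm:equivariant}
Let $X$ be a graded $K$-space, and let $\omega$ be a closed, $K$-invariant, tamed $2$-form near $0\in X$. Then there is a $K$-equivariant diffeomorphism $\varphi$ between neighborhoods of $0$ such that $\varphi(0)=0$, $D\varphi(0)=\id$, and $\varphi^*\omega$ is the constant form $\omega_0$.
\end{thm}

\begin{proof}
The operator $I$ in \eqref{eq:tamed} preserves $Y_j$. So the matrix of $\omega_x$ on $Y_j$ has an inverse of norm at most $\varepsilon^{-1}N_j^{2r}$. Thus $V_j=0$ is a system of symplectic hulls. With $f$ from Proposition~\ref{prop:limit}, put $\varphi=f\circ Df(0)^{-1}$. Then $\varphi^*\omega$ is constant and agrees with $\omega$ at the origin.
\end{proof}

\begin{remark}
By \eqref{eq:forward}, the chart satisfies $\|f(z)\|_k\le\|z\|_{\ell k+c}$. We do not claim that it can be chosen tame in the sense of Hamilton when $\omega$ is tame in that sense.
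\end{remark}

\section{Symplectic reduction}\label{sec:reduction}

We work in the setting of \cite[Section~7]{DR}. A Lie group $G$ acts on a weakly symplectic Fr\'echet manifold $(M,\omega)$ with an equivariant, possibly group-valued, momentum map $J$. The stabilizer $G_\mu$ of a value $\mu$ is a Lie subgroup that acts properly. We study the quotient
\[
\check M_\mu=J^{-1}(\mu)/G_\mu .
\]
Slices are understood as in \cite{DRslice}. For a slice $S$ at $m$, the stabilizer $K=G_m$ is a compact Lie group, and the tube map identifies $G_\mu\times_KS$ with an open subset of $M$.

\begin{defn}
A \emph{Kuranishi chart} at $m\in J^{-1}(\mu)$ consists of the following data:
\begin{enumerate}
\item a slice $S$ at $m$ for the $G_\mu$-action;
\item a Fr\'echet $K$-representation $E$, an invariant convex open neighborhood $U$ of $0\in E$, and an equivariant embedding $\iota\colon U\to S$ onto a submanifold, with $\iota(0)=m$;
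\item a momentum map $\bar J\colon U\to\mathfrak k^*$ for the form $\bar\omega=\iota^*\omega$, that is, $\xi^*\contr\bar\omega+d\ip{\bar J}{\xi}=0$ for $\xi\in\mathfrak k$, such that $\bar J(0)=0$ and
\[
S\cap J^{-1}(\mu)=\iota\bigl(\bar J^{-1}(0)\bigr).
\]
\end{enumerate}
The chart is \emph{tamed} if $E$ is a graded $K$-space and $\bar\omega$ is tamed.
\end{defn}

Every MGS normal form in the sense of \cite[Section~6.3]{DR} yields a Kuranishi chart. There, $E$ is the symplectic normal space and $\bar J$ is the singular part of the normal form. If $E$ is finite-dimensional, this chart is automatically tamed. In Section~\ref{sec:elliptic} we give conditions under which it is tamed for infinite-dimensional $E$.

The connected components of the orbit type subsets of $\check M_\mu$ are called its \emph{pieces}.

\begin{thm}[Local Structure Theorem]\label{thm:reduction}
Assume that there is a tamed Kuranishi chart at every point of $J^{-1}(\mu)$. Then the following holds:
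\begin{enumerate}
\item At every $m\in J^{-1}(\mu)$ there is a Kuranishi chart in which $\bar\omega$ is constant and $\bar J$ is the quadratic map $J_E$ given by
\[
\ip{J_E(x)}{\xi}=\tfrac12\bar\omega_0(x,\xi\cdot x).
\]
It induces a homeomorphism from a neighborhood of the vertex in the linear quotient $J_E^{-1}(0)/K$ onto a neighborhood of $[m]$ in $\check M_\mu$.
\item Every piece is a locally closed symplectic manifold which is covered by charts in which the reduced form is constant. The homeomorphisms in \textup{(1)} identify the pieces of the two quotients locally, together with their symplectic forms.
\item Locally, $\check M_\mu$ is the product of a piece with a cone, and the pieces form a stratification. That is, if a piece $C$ meets the closure of another piece $C'$, then $C\subseteq\overline{C'}$ and $C'\cap\overline C=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Replace $\iota$ and $\bar J$ by their compositions with the map $\varphi$ of Theorem~\ref{thm:equivariant}, and shrink $U$ and $S$. Then $\bar\omega$ is constant. Both $\bar J$ and $J_E$ are momentum maps for this form on the convex set $U$, and both vanish at $0$. So they coincide. The tube map now identifies $(U\cap J_E^{-1}(0))/K$ with an open subset of $\check M_\mu$, and the stabilizer of $\iota(x)$ is $K_x$.

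(2) Let $E^K$ be the space of fixed vectors, and let $W$ be the kernel of the averaging projection onto $E^K$. By invariance, $E=E^K\oplus W$ is an $\bar\omega_0$-orthogonal decomposition. Hence $\bar\omega_0$ is non-degenerate on $E^K$, and $J_E(u+w)=J_E(w)$ for $u\in E^K$ and $w\in W$. Shrink $U$ to a product $U_0\times U_1$ of invariant convex open sets. Then the neighborhood of $[m]$ becomes
\begin{equation}\label{eq:model}
U_0\times\bigl(U_1\cap J_E^{-1}(0)\bigr)/K .
\end{equation}

For $w\ne0$, the stabilizer $K_w$ is a proper closed subgroup of $K$. It has smaller dimension, or the same dimension and fewer components, so it is not conjugate to $K$ in $G_\mu$. Thus the piece through $[m]$ meets \eqref{eq:model} in the closed subset $U_0\times\{0\}$. Its preimage in the tube is the submanifold $G_\mu\times_K\iota(U_0)$.

As in \cite[Section~7.1]{DR}, the sets $U_0$ form an atlas for which the projection from this preimage is a submersion. The reduced form is the unique form that pulls back to the restriction of $\omega$. In the chart $U_0$ it is therefore the constant form $\bar\omega_0|_{E^K}$.

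The same description applies to the linear quotient. The homeomorphism in (1) is induced by $\iota$. Its inverse is induced by the local projections of the tube onto $S$, followed by $\iota^{-1}$. So both maps are smooth on the pieces. They preserve the reduced forms because $\iota^*\omega=\bar\omega_0$.

(3) Since $J_E$ is homogeneous, the second factor in \eqref{eq:model} is a neighborhood of the vertex of a cone. Let $[m]\in C\cap\overline{C'}$. Then $C'$ contains a point $[u,w]$ of \eqref{eq:model} with $w\neq0$. The points $[u',tw]$ with $u'\in U_0$ and $0<t\le1$ form a connected set of constant orbit type $(K_w)$. So they all lie in $C'$, and hence $U_0\times\{0\}\subseteq\overline{C'}$. Thus $C\cap\overline{C'}$ is open and closed in $C$, which gives $C\subseteq\overline{C'}$.

Moreover, the stabilizers along $C'$ are conjugate to a proper closed subgroup of the stabilizers along $C$. This relation cannot hold in both directions, so $C'\cap\overline C=\emptyset$.
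\end{proof}

In the terminology of \cite{DR}, part (1) upgrades a tamed MGS normal form to a strong one. The statement concerns the Kuranishi chart and the quotient. We do not construct a normal form for $\omega$ on the whole tube.

The next example shows that \enquote{tamed} cannot be replaced by \enquote{dominating} in Theorems~\ref{thm:equivariant} and~\ref{thm:reduction}. It uses a projection whose range escapes to high frequencies, a device familiar from the splicings of Hofer, Wysocki and Zehnder \cite{HWZ}.

\begin{example}\label{ex:counter}
Choose a smooth curve of unit vectors $e(t)\in s_\C$, $t>0$, as follows. On $[1/(n+1),1/n]$ it rotates from $e_{n+1}$ to $e_n$ in the plane of these two vectors. It is constant near the endpoints and for $t\ge1$, and each of its derivatives is bounded by a power of $n$.

Let $\pi_t$ be the orthogonal projection onto $\C e(t)$ for $t>0$, and put $\pi_t=0$ for $t\le0$. The components of $z\in s_\C$ decay rapidly, so $(t,z)\mapsto\pi_tz$ is smooth. Put $H_t=1-2\pi_t$. On $\R^2\times s_\C$, with coordinates $(t,t',z)$, consider
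\[
\omega=dt\wedge dt'+d\alpha,\qquad\alpha=\tfrac12\ip{iH_tz}{dz}.
\]
The operator representing $\omega$ is
\[
(a,a',u)\mapsto\bigl(-a'-\tfrac12\ip{i\dot H_tz}{u},\ a,\ iH_tu+\tfrac a2i\dot H_tz\bigr).
\]
It is triangular and $H_t^2=1$, so it has a smooth family of inverses. By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:darboux}, $\omega$ has Darboux charts everywhere.

The circle acts on $z$ by scalar multiplication, with momentum map
\[
J=\tfrac12|z|^2-|\pi_tz|^2 .
\]
For $t\le0$, the equation $J=0$ forces $z=0$. For $t>0$, its solutions include a ray of points with trivial stabilizer. So the fixed piece $\R^2\times\{0\}$ meets the closure of a free piece but is not contained in it. The origin lies in the closure of the free part of the quotient, while the fixed points with $t<0$ do not. This is incompatible with \eqref{eq:model}. Hence there is no equivariant Darboux chart at the origin.
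\end{example}

\section{Applications}

Throughout this section, $\Sigma$ is a closed Riemannian manifold of positive dimension, $F$ is a Euclidean vector bundle over $\Sigma$, and $\|\cdot\|_k$ denotes the Sobolev norms.

\subsection{Symplectic forms on spaces of sections}

\begin{coro}\label{cor:examples}
A smooth closed $2$-form $\omega$ near $0\in\Gamma(F)$ has a Darboux chart at $0$ in each of the following cases:
\begin{enumerate}
\item There are linear maps $T_x$ of $\Gamma(F)$, with $T_xu$ jointly continuous, such that $\omega_x(u,T_xu)\ge\|u\|_{-r}^2$ for some $r$.
\item We have $\omega_x(u,w)=\ip{\Omega_xu}{w}$, where $\Omega_0$ is an invertible elliptic operator of order $d$. For every large $k$, the operator $\Omega_x\colon H^{d-k}\to H^{-k}$ is bounded for $x$ near $0$ and norm continuous at $x=0$.
\item The form is that of Example~\ref{ex:points}.
\end{enumerate}
\end{coro}

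\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. In case (1), take $w=T_xu$ and use \eqref{eq:equi}.

In case (2), we have $\|u\|_{d-k}\le C\|\Omega_xu\|_{-k}$ for $x$ near $0$. If $\|u\|_{d-k}=1$, duality gives a smooth $w$ with $\|w\|_k\le2C$ and $\omega_x(u,w)\ge1$.

In case (3), let $\|u\|_0=1$. Let $0\le\chi_\delta\le1$ be a standard cutoff function that vanishes at the evaluation points and equals $1$ outside their $\delta$-neighborhoods. For $w=2\chi_\delta Iu$ we have $\omega_x(u,w)\ge2-C\delta\|u\|_\infty^2$. Take $\delta$ to be a small constant times $\|u\|_\infty^{-2}$. Then $\omega_x(u,w)\ge1$. For large $k$, the Sobolev embedding gives $\|w\|_k\le C\delta^{-k}\|u\|_k\le C'\|u\|_k^{2k+1}$.
\end{proof}

Case (1) contains two broad classes. The first consists of the forms $\ip{\Omega_xu}{w}$ for which $\Omega_x$ is an automorphism of $\Gamma(F)$ with a jointly continuous family of inverses. Here one takes $T_x=-\Omega_x^{-1}$. This is the invertibility hypothesis of the Nash--Moser theorem without the tame estimates. The second class consists of the weak K\"ahler and almost K\"ahler structures whose metric is locally bounded below by some Sobolev norm, possibly of negative order.

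For homogeneous manifolds, a single tangent space decides the question. Let a Lie group act transitively and symplectically on a manifold modeled on $s$, and assume that the orbit map has continuous local sections. By Lemma~\ref{lem:invariance}, Darboux charts exist if and only if the linear form on one tangent space is dominating. This is the case when that form is diagonal in a Fourier basis, with coefficients bounded above and below in absolute value by powers of the frequency. An example is Kirillov's form on $\mathrm{Diff}^+(S^1)/S^1$.

\subsection{Elliptic Hamiltonian actions}\label{sec:elliptic}

Let $J$ be an equivariant momentum map with values in the dual of the Lie algebra $\mathfrak g$, and let $J(m)=0$. Assume that $\mathfrak g=\Gamma(F')$ for a Euclidean vector bundle $F'$ over $\Sigma$, and identify $\mathfrak g$ with its dual by the $L^2$-pairing. Assume further that $K=G_m$ acts on $F$ and $F'$ by isometric bundle automorphisms covering isometries of $\Sigma$, inducing the adjoint action on $\mathfrak g$. Finally, let $M$ be identified near $m$, equivariantly, with a neighborhood of $0\in\Gamma(F)$.

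We write $L_x\xi=\xi\cdot x$ for the infinitesimal action, put $L=L_0$, and denote the $L^2$-norm by $|\cdot|$. We impose the following conditions.
\begin{enumerate}
\item[(E1)] We have $\omega_0(u,w)=\ip{Iu}{w}$ for an orthogonal complex structure $I$ on $F$. Moreover, $|\omega_x(u,w)-\omega_0(u,w)|\le\varepsilon(x)|u||w|$, where $\varepsilon(x)\to0$ as $x\to0$.
\item[(E2)] Each $L_x$ is a differential operator of order $d\ge1$ whose coefficients depend continuously on $x$, and $L$ has injective symbol.
\item[(E3)] The action is proper, and a neighborhood of $0$ in $\ker L^*$ is a slice.
\end{enumerate}

The momentum map identity gives $DJ(0)=L^*I$. Equivariance of $J$ then gives $L^*IL=0$. By (E2), we obtain orthogonal decompositions
\begin{equation}\label{eq:hodge}
\Gamma(F)=\im L\oplus\ker L^*,\qquad\ker L^*=I\im L\oplus E,\qquad E=\ker L^*\cap\ker L^*I .
\end{equation}
The space $E$ is invariant under $I$ and $K$, and it is in general infinite-dimensional. The last condition asks that the Lyapunov--Schmidt reduction of $J$ can be carried out.
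\begin{enumerate}
\item[(E4)] Near $0$, the set of $x\in\ker L^*$ with $J(x)\in\mathfrak k=\ker L$ is the graph of a smooth map $h\colon E\supseteq U\to I\im L$.
\end{enumerate}

Statements of this type are the content of the normal form theorems in \cite{DRnormal}. Condition (E4) is automatic if $J$ is a nonlinear differential operator of order $d$. Indeed, consider the equation $\operatorname{pr}_{\mathfrak k^\perp}J(e+IL\xi)=0$ for $\xi\in\mathfrak k^\perp$. It is elliptic near $0$, and its linearization at $0$ is the isomorphism $-L^*L$. The implicit function theorem solves it in a fixed Sobolev space of high order. By elliptic regularity, the solution is smooth for smooth $e$, and the linearization at the solution is invertible in all higher Sobolev spaces. So the solution depends smoothly on $e$ in each of them.

\begin{prop}\label{prop:elliptic}
Under \textup{(E1)--(E4)}, there is a tamed Kuranishi chart at $m$. If these conditions hold at every point of $J^{-1}(0)$, then Theorem~\ref{thm:reduction} applies to $J^{-1}(0)/G$.
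\end{prop}

\begin{proof}
By (E2), the orthogonal projection $\Pi_L$ onto $\im L$ is a classical pseudodifferential operator of order zero. Hence so is the projection $\Pi=1-\Pi_L-I\Pi_LI^{-1}$ onto $E$. Choose a $K$-invariant metric connection on $F$ with $\nabla I=0$, and put
\[
\Lambda_0=(1+\nabla^*\nabla)^{1/2},\qquad\Lambda=\Pi\Lambda_0\Pi+(1-\Pi)\Lambda_0(1-\Pi).
\]
The principal symbol of $\Lambda_0$ is scalar, so $\Lambda$ has the same principal symbol. Thus $\Lambda\ge1$ is elliptic and self-adjoint, and it commutes with $\Pi$, $I$ and $K$. Its restriction makes $E$ a graded $K$-space.

The set in (E4) is $K$-invariant, so $h$ is equivariant. After shrinking the slice, $\iota(e)=e+h(e)$ and $\bar J=J\circ\iota$ define a Kuranishi chart. It remains to prove \eqref{eq:tamed}.

Let $x=\iota(e)$ and $u\in E$. Write $D\iota(e)u=u+u'$, where $u'=IL\xi$ with $\xi\in\mathfrak k^\perp$. The function $\ip{J\circ\iota}{\xi}$ vanishes identically. So the momentum map identity gives
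\[
\omega_x(L_x\xi,u+u')=0 .
\]
On the other hand, \eqref{eq:hodge} gives $\omega_0(L\xi,u+u')=|u'|^2$. By (E2) and the elliptic estimate $\|\xi\|_d\le C|L\xi|$ on $\mathfrak k^\perp$, we have $|L_x\xi-L\xi|=o(1)|u'|$ as $e\to0$, uniformly in $\xi$. Together with (E1), this yields
\[
|u'|^2\le o(1)\,|u'|\,(|u|+|u'|),\qquad\text{and so}\qquad|u'|=o(1)|u| .
\]
Apply this estimate to $u$ and to $Iu$, and use (E1) once more. We find $\bar\omega_e(u,Iu)=(1+o(1))|u|^2$, so $\bar\omega$ is tamed.
\end{proof}

\begin{remark}
Conditions (E1)--(E4) hold for the Yang--Mills--Higgs system on a closed Cauchy surface. There $d=1$, the momentum map is the Gauss constraint, and (E3) is the usual slice theorem for the gauge group, compare \cite{Arms}. In this example $\omega$ is constant. Then $\iota^*\omega$ is constant from the outset, because $I\im L$ is isotropic and $\omega_0$-orthogonal to $E$. The quadratic models of Arms, Marsden and Moncrief \cite{AMM} and of Huebschmann \cite{Huebschmann} also rely on such special structure. Proposition~\ref{prop:elliptic} shows that it is not needed: the symplectic form may be nonlocal and may depend on any number of derivatives of the fields.
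\end{remark}

\providecommand{\enquote}[1]{``#1''}
\end{document}
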